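\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\vol}{\operatorname{vol}}
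\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sint}{_{\mathrm{int}}}
\newcommand{\too}{\longrightarrow}
\newcommand{\sll}{\mathbin{/\mkern-5mu/}}

\title{A Torelli theorem for Lax--Kirchhoff and Nahm--Kirchhoff moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maiza and Mayrand attached to a quiver $\Gamma$ and a compact connected Lie group $G$ a Hamiltonian space, the \emph{Lax--Kirchhoff moduli space}, which depends only on the surface obtained by thickening $\Gamma$. Once the edges are given lengths, it is a K\"ahler submanifold of Maiza's hyperk\"ahler \emph{Nahm--Kirchhoff moduli space}. We prove that, for non-abelian $G$, either of these Riemannian manifolds determines the metric graph up to isometry. No compatibility with complex structures, symplectic forms or group actions is assumed, and the statement fails for every torus. For simple $G$ we find all isometries between these spaces. In particular, the Hamiltonian action of $G^{\partial\Gamma}$ gives the whole connected isometry group of the Lax--Kirchhoff space. The proof recovers the norms of the edge momenta from the frequencies of a geodesic flow, and then reads the graph off the inequalities that these norms satisfy.
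\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group, and fix an invariant inner product on its Lie algebra $\g$. \emph{Nahm's equations} for four $\g$-valued functions of a real variable are
\begin{equation}\label{eq:nahm}
\dot A_1+[A_0,A_1]+[A_2,A_3]=0
\end{equation}
and its two images under cyclic permutation of $1,2,3$. When $A_2=A_3=0$, only the \emph{Lax equation} $\dot A_1+[A_0,A_1]=0$ remains. On a compact interval, the solutions modulo gauge transformations trivial at the endpoints form Kronheimer's hyperk\"ahler manifold $T^*G_\C$ \cite{Kronheimer,DancerSwann}, inside which the solutions of the Lax equation form a copy of $T^*G$.

Maiza and Mayrand \cite{MM} posed the Lax equation on a connected quiver $\Gamma$ with non-empty boundary $\partial\Gamma$, with a Kirchhoff law at the set $\Gamma\sint$ of interior vertices. Their main theorem states that the moduli space is a smooth Hamiltonian $G^{\partial\Gamma}$-space, isomorphic to $T^*G^E\sll G^{\Gamma\sint}$, where $E$ is the set of edges. They also showed that it depends only on the surface obtained by thickening $\Gamma$, and so defines a topological quantum field theory; a quasi-Hamiltonian version is given in \cite{MaizaMult}. Maiza \cite{MaizaNahm} then treated Nahm's equations on a quiver whose edges have lengths, and obtained a hyperk\"ahler manifold. There are thus three nested Riemannian manifolds
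\[
Q(\Gamma)=\M_0(\Gamma)\ \subset\ \M_1(\Gamma)\ \subset\ \M_3(\Gamma),
\]
where $\M_k(\Gamma)$ consists of the solutions with $A_i=0$ for $i>k$. The first is the compact moduli space of connections, the second is the Lax--Kirchhoff space, and the third is the Nahm--Kirchhoff space.

The complex-symplectic structure of $\M_3(\Gamma)$ is again topological, but its metric is not. It is shown in \cite{MaizaNahm} that rescaling all lengths acts by a homothety, that single edges of different lengths give non-isomorphic hyperk\"ahler Hamiltonian spaces, and that the metric is not constant under the canonical identifications of the complex-symplectic manifolds. These results do not decide whether two different graphs, or two sets of lengths on one graph, can be related by some other isometry. We answer this question completely. Write $|\Gamma|$ for the metric space underlying $\Gamma$.

\begin{Thm}\label{thm:torelli}
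Suppose that $G$ is not abelian, and let $\Gamma$ and $\Gamma'$ be connected metric quivers with non-empty boundary. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Gamma|$ and $|\Gamma'|$ are isometric.
\item $Q(\Gamma)$ and $Q(\Gamma')$ are isometric.
\item The Lax--Kirchhoff spaces $\M_1(\Gamma)$ and $\M_1(\Gamma')$ are isometric.
\item The Nahm--Kirchhoff spaces $\M_3(\Gamma)$ and $\M_3(\Gamma')$ are isometric.
\item There is a symplectomorphism $\M_1(\Gamma)\to\M_1(\Gamma')$ preserving the energy $H=\frac12\int|A_1|^2$.
\end{enumerate}
If $\partial\Gamma=\partial\Gamma'$, the equivalence also holds when the isometry in \textup{(i)} is required to fix the boundary pointwise and the maps in \textup{(ii)--(v)} are required to be $G^{\partial\Gamma}$-equivariant.
\end{Thm}

In the setting of \cite{MM}, where all edges have length $1$, this says that the Lax--Kirchhoff space with its $L^2$ metric is a complete invariant of the undirected graph. The theorem fails for every torus (Remark \ref{rem:torus}). For the metric field theory of \cite{MaizaNahm}, it has the following consequence.

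\begin{Cor}\label{cor:moduli}
Suppose that $G$ is not abelian. Connected metric cobordisms with non-empty boundary whose graphs are not isometric relative to the boundary have non-isomorphic hyperk\"ahler Hamiltonian spaces. For $g\ge0$ and $n\ge1$ with $2g-2+n>0$, the complex-symplectic manifold $T^*G_\C^{\,g+n-1}$ carries a family of hyperk\"ahler metrics with $3g-3+2n$ parameters in which every isometry class occurs only finitely many times.
\end{Cor}

We can also describe the isometries themselves. There are four evident sources of them: isometries of graphs, the action of $G^{\partial\Gamma}$, automorphisms of $G$, and multiplication of the holonomies by elements of the centre $Z(G)$. We call their composites \emph{standard}. In addition, $\SO(3)$ rotates $(A_1,A_2,A_3)$.

\begin{Thm}\label{thm:isom}
Suppose that $\g$ is simple, and let $\Gamma,\Gamma'$ be as above. Every isometry $\M_k(\Gamma)\to\M_k(\Gamma')$ is standard if $k=0$, standard up to $A_1\mapsto-A_1$ if $k=1$, and standard up to a rotation if $k=3$. Moreover,
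\[
\Isom\M_1(\Gamma)\cong\Isom Q(\Gamma)\times\Z/2,\qquad
\Isom\M_3(\Gamma)\cong\Isom Q(\Gamma)\times\SO(3),
\]
and the identity component of $\Isom Q(\Gamma)$ is the quotient of $G^{\partial\Gamma}$ by the diagonal copy of $Z(G)$.
\end{Thm}

So the Hamiltonian action in the main theorem of \cite{MM} can be recovered from the metric alone.

For $G=\mathrm U(1)$, the space $Q(\Gamma)$ is the Jacobian torus of the graph $|\Gamma|/\partial\Gamma$, and the tropical Torelli theorem of Caporaso and Viviani \cite{CV} describes the partial information that it retains. Theorem \ref{thm:torelli} is a non-abelian counterpart in which nothing is lost. A combinatorial non-abelian Torelli theorem, which recovers a trivalent graph from a polytope, is due to Belmans, Galkin and Mukhopadhyay \cite{BGM}; our last step is a more elementary relative of it. When $\Gamma$ is a tree, $Q(\Gamma)$ is a Ledger--Obata space, and connected isometry groups of such spaces were studied in \cite{NN}.

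The passage from $\M_k(\Gamma)$ to $Q(\Gamma)$ adapts Sharafutdinov's proof that the souls of a manifold are isometric \cite{Sharafutdinov}. The geodesic flow of $Q(\Gamma)$ is linear on the orbits of a torus action of Thimm type \cite{GS}, and closely related superintegrable systems appear in \cite{AR,RS}. The main point of this paper is that an arbitrary isometry must respect the decomposition of this torus into edges. We first show that it transforms the action variables linearly. We then identify the edges from the corners that these variables have along the walls of the Weyl chamber. Quivers without boundary, whose moduli spaces are singular, are not treated here.

\subsection*{Organization}
Section \ref{sec:moduli} recalls the moduli spaces and gives coordinates on $T^*Q(\Gamma)$. Section \ref{sec:zero} reduces the problem to $Q(\Gamma)$ and to semisimple groups. The geodesic flow is analysed in Section \ref{sec:flow}. Section \ref{sec:graph} proves Theorem \ref{thm:torelli} and Corollary \ref{cor:moduli}, and Section \ref{sec:isom} proves Theorem \ref{thm:isom}.

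\section{The moduli spaces of a metric quiver}\label{sec:moduli}

This section fixes notation and states the results that we take from \cite{MM,MaizaNahm}.

\begin{Def}
A \defn{metric quiver} is a finite quiver $\Gamma=(V,E,s,t)$ together with a length $\ell_e>0$ for each edge. An edge $e$ has two \defn{ends}, $e^-$ at $s(e)$ and $e^+$ at $t(e)$, and the \defn{degree} of a vertex is the number of ends at it. The vertices of degree $1$ form the \defn{boundary} $\partial\Gamma$, and the others form the \defn{interior} $\Gamma\sint$. A \defn{leg} is an edge with an end on the boundary. Gluing the intervals $[0,\ell_e]$ at the vertices gives the length space $|\Gamma|$.
\end{Def}

All quivers are connected and have non-empty boundary. We put $N\coloneqq|E|-|\Gamma\sint|$, and use primes for objects attached to a second quiver $\Gamma'$.

\subsection{The metrics}

Let $I\coloneqq\bigsqcup_e[0,\ell_e]$. A function $y:I\to\g$ satisfies the \defn{Kirchhoff law} if
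\[
\sum_{t(e)=v}y^e(\ell_e)=\sum_{s(e)=v}y^e(0)\qquad\text{for all }v\in\Gamma\sint.
\]
Let $\G_0(\Gamma)$ be the group of $g\in C^2(I,G)$ that are continuous on $|\Gamma|$ and equal to $1$ on $\partial\Gamma$. It acts on $C^1(I,\g^4)$ by $A_0\mapsto\Ad_gA_0-\dot gg^{-1}$ and $A_i\mapsto\Ad_gA_i$ for $i\geq1$. For $k\in\{0,1,3\}$, let $\M_k(\Gamma)$ be the quotient by $\G_0(\Gamma)$ of the set of solutions of \eqref{eq:nahm} such that $A_1,A_2,A_3$ satisfy the Kirchhoff law and $A_i=0$ for $i>k$. Allowing arbitrary values of $g$ on the boundary gives an action of $G^{\partial\Gamma}$. We often omit $\Gamma$ from the notation, and we write $Q$ for $\M_0$.

\begin{Thm}[{\cite[\S\S3--5]{MM}, \cite[\S\S3, 4, 6]{MaizaNahm}}]\label{thm:known}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\M_3$ is a manifold of dimension $4N\dim G$. Its tangent space at $[A]$ is the $L^2$-orthogonal complement of the gauge orbit in the space of solutions of the linearized equations. Explicitly, it consists of the $X\in C^1(I,\g^4)$ whose four components satisfy the Kirchhoff law and which solve
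\begin{equation}\label{eq:tangent}
\dot X_0+\sum_{i=0}^3[A_i,X_i]=0,\qquad
\dot X_1+[A_0,X_1]+[X_0,A_1]+[X_2,A_3]+[A_2,X_3]=0,
\end{equation}
together with the cyclic permutations of the second equation. The $L^2$ inner product and the three quaternionic multiplications $\II_1,\II_2,\II_3$ on $\g^4=\g\otimes\mathbb H$ make $\M_3$ hyperk\"ahler.
\item $\M_1\cong T^*G^E\sll G^{\Gamma\sint}$ as Hamiltonian $G^{\partial\Gamma}$-spaces, and $\M_3$ is isomorphic to the complex-symplectic reduction of $T^*G_\C^E$ by $G_\C^{\Gamma\sint}$.
\item Subdividing an edge, with the total length unchanged, induces an isomorphism of the hyperk\"ahler manifolds $\M_3$.
\end{enumerate}
\end{Thm}

Only unit lengths occur in \cite{MM}, but the substitution $(A_0(t),A_1(t))\mapsto(\ell_eA_0(\ell_et),A_1(\ell_et))$ reduces the Hamiltonian space $\M_1$ to that case. The second half of (b) also follows from \cite[Theorem 1.9]{Mayrand}.

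The group $\SO(3)$ acts isometrically on $\M_3$ by rotating $(A_1,A_2,A_3)$. An element of $\G_0(\Gamma)$ that fixes $A_0$ is parallel and equal to $1$ on $\partial\Gamma$, hence trivial. So a rotation fixes $[A]$ only if it fixes $A$. It follows that $Q$ is the fixed set of $\SO(3)$, and that $\M_1$ is the fixed set of the rotations about the first axis. Both are totally geodesic, and $(\M_1,\II_1)$ is K\"ahler, its K\"ahler form being the symplectic form of \cite{MM}. By \eqref{eq:tangent}, there are orthogonal decompositions
\begin{equation}\label{eq:normal}
T\M_k|_Q=TQ\oplus\II_1TQ\oplus\dots\oplus\II_kTQ.
\end{equation}

\begin{Def}
A \defn{standard isometry} is a composite of the maps induced by the following data.
\begin{enumerate}[label=(S\arabic*)]
\item An isometry $|\Gamma|\to|\Gamma'|$. It is built from relabellings, subdivisions and their inverses, and reversals of edges. A reversal acts by $A^e(t)\mapsto-A^e(\ell_e-t)$.
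\item An element of $G^{\partial\Gamma}$.
\item An automorphism of $G$ preserving the inner product.
\item An element $z\in Z(G)^E$, acting by any $g\in C^2(I,G)$ with $g_e(0)=1$ and $g_e(\ell_e)=z_e$.
\end{enumerate}
\end{Def}

These maps are isometries of $\M_3$ that preserve each $\II_i$ and commute with $\SO(3)$, so they restrict to $\M_1$ and $Q$. In view of (S1), \emph{we assume from now on that no vertex has degree $2$}. Every interior vertex then has degree at least $3$.

\subsection{Holonomies and momenta}

Given $A_0$, solve $\dot g=-A_0^eg$ with $g(0)=1$, and let $a_e\coloneqq g(\ell_e)$. A variation $X_0$ gives $a_e^{-1}\delta a_e=-\int_0^{\ell_e}\Ad_g^{-1}X_0$, so the least value of $\int|X_0|^2$ that produces a given vector $\xi\in\g$ is $|\xi|^2/\ell_e$. Hence $Q$ is the Riemannian quotient
\[
Q=G^E/K,\qquad K\coloneqq G^{\Gamma\sint},\qquad (b\cdot a)_e=b_{t(e)}a_eb_{s(e)}^{-1},
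\]
where $b_v=1$ for $v\in\partial\Gamma$ and $G^E$ has the bi-invariant metric $\sum_e\ell_e^{-1}\langle\cdot,\cdot\rangle$. In particular, $Q$ is real-analytic.

Identify $T^*G^E$ with $G^E\times\g^E$ by left translation, and define the \defn{momenta} at the ends by
\[
x_{e^-}\coloneqq-x_e,\qquad x_{e^+}\coloneqq\Ad_{a_e}x_e.
\]
Then $T^*Q=Y/K$, where $Y$ is the set of $(a,x)$ such that $\sum_{h\text{ at }v}x_h=0$ for all $v\in\Gamma\sint$. An element $b\in K$ acts on the momenta at $v$ by $\Ad_{b_v}$. The momenta at the boundary vertices form the moment map of $G^{\partial\Gamma}$. Under $\M_1\cong T^*Q$, the energy is $H=\frac12\sum_e\ell_e|x_e|^2$, which is the Hamiltonian of the geodesic flow
\begin{equation}\label{eq:flow}
\gamma_t(a,x)=\bigl(a_e\exp(t\ell_ex_e),\,x_e\bigr)_{e\in E}.
\end{equation}

We will construct points of $Y$ one vertex at a time. Suppose that $\mu_e\in\g$ and $g_{e^\pm}\in G$ are such that the vectors $y_{e^\pm}\coloneqq\pm\Ad_{g_{e^\pm}}\mu_e$ sum to zero at each interior vertex. Then
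\begin{equation}\label{eq:assemble}
a_e=g_{e^+}g_{e^-}^{-1},\qquad x_e=\Ad_{g_{e^-}}\mu_e
\end{equation}
is a point of $Y$ whose momenta are the $y_h$.

Choose a spanning tree $F\subset E$ of the graph obtained by identifying all boundary vertices. In $\Gamma$ it is a forest, each of whose trees contains exactly one boundary vertex, its \defn{root}; a tree may consist of its root alone. The set $J\coloneqq E\setminus F$ has $N$ elements. Every $K$-orbit meets $\{a_f=1\text{ for all }f\in F\}$ exactly once, so
\[
Q\cong G^J,\qquad T^*Q\cong(G\times\g)^J.
\]
In this gauge, every $x_e$ is an analytic function on $T^*Q$, linear on the fibres. For $v\in\Gamma\sint$, let $f_v\in F$ be the edge leading from $v$ towards its root. Let $S_v$ be the set of ends of edges of $J$ that lie at $v$ or at a descendant of $v$. Summing the conditions defining $Y$ over $v$ and its descendants gives
\begin{equation}\label{eq:tree}
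x_{f_v}=\pm\sum_{h\in S_v}x_h.
\end{equation}
We have $|S_v|\ge2$, since an interior vertex without descendants carries at least two ends of edges of $J$.

The same gauge and Theorem \ref{thm:known}(b) give $\M_1\cong T^*G^N$ and $\M_3\cong T^*G_\C^N$. Thus each $\M_k$ has the homotopy type of $G^N$.

\section{The zero section}\label{sec:zero}

We show here that each of the conditions (iii)--(v) of Theorem \ref{thm:torelli} implies (ii). Let $\pi:\M_k\to Q$ be the map $[A]\mapsto[A_0]$. It is a smooth equivariant retraction, and a tangent vector $X$ as in \eqref{eq:tangent} satisfies
\begin{equation}\label{eq:short}
\|d\pi(X)\|\le\|X_0\|_{L^2}\le\|X\|.
\end{equation}

\begin{Thm}[Zero section]\label{thm:zero}
Let $k\in\{1,3\}$, and let $\phi:\M_k(\Gamma)\to\M_k(\Gamma')$ be an isometry. Then $f\coloneqq\pi'\circ\phi|_Q$ is an isometry $Q\to Q'$. If $G$ is semisimple, then $\phi(Q)=Q'$.
\end{Thm}

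\begin{proof}
Comparing dimensions gives $N=N'$; let $d\coloneqq N\dim G$. We have $H_d(\M_k;\Z/2)\cong\Z/2$, and $\pi$ is a retraction onto the closed connected $d$-manifold $Q$. So both $\pi$ and the inclusion of $Q$ induce isomorphisms on $H_d(\,\cdot\,;\Z/2)$, and likewise for $\Gamma'$. Therefore $f$ has non-zero degree modulo $2$, and is surjective. By \eqref{eq:short}, the singular values of $df$ are at most $1$, whence
\[
\vol Q'\le\int_Q|\det df|\le\vol Q.
\]
The same argument for $\phi^{-1}$ shows that the volumes are equal. All singular values of $df$ are then equal to $1$. So $f$ is a Riemannian covering between manifolds of equal volume, that is, an isometry.

Now let $G$ be semisimple and $[A]\in\phi(Q)$. Equality holds in \eqref{eq:short} for every $X$ tangent to $\phi(Q)$ at $[A]$, so $X_1=X_2=X_3=0$. The equations \eqref{eq:tangent} become
\[
\dot X_0+[A_0,X_0]=0,\qquad [X_0,A_i]=0\quad(i=1,2,3).
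\]
The solutions of the first equation that satisfy the Kirchhoff law are freely parametrized by the values $X_0^j(0)$ for $j\in J'$, as one sees by working along $F'$ towards the roots. They form a space of dimension $d$, so all of them are tangent to $\phi(Q)$. Hence $A_i^j(0)$ is central, and so zero, for $i\ge1$ and $j\in J'$. If $A_1,A_2,A_3$ all vanish at one point of an edge, they vanish on that edge, by uniqueness for \eqref{eq:nahm}. They therefore vanish on the edges of $J'$, and then on those of $F'$ by the Kirchhoff law, again working towards the roots. Thus $[A]\in Q'$, and $\phi|_Q=f$.
\end{proof}

\begin{Prop}\label{prop:energy}
A symplectomorphism $\Psi:\M_1(\Gamma)\to\M_1(\Gamma')$ with $H'\circ\Psi=H$ restricts to an isometry $Q\to Q'$.
\end{Prop}

\begin{proof}
The zero section is $H^{-1}(0)$, so $\Psi$ restricts to a diffeomorphism $f:Q\to Q'$. The symplectic form identifies the normal bundle of $Q$ with $T^*Q$, so $\Psi$ acts on normal bundles by the cotangent lift of $f$. This map preserves the Hessian of the energy, which is the dual of the metric.
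\end{proof}

Next we remove the centre. Let $G_{\mathrm{ss}}$ be the simply connected group with Lie algebra $[\g,\g]$, and let $Q_{\mathrm{ss}}$ be the corresponding moduli space.

\begin{Lem}\label{lem:ss}
An isometry $Q\to Q'$ induces an isometry $Q_{\mathrm{ss}}\to Q'_{\mathrm{ss}}$. If the first is $G^{\partial\Gamma}$-equivariant, the second is $G_{\mathrm{ss}}^{\partial\Gamma}$-equivariant.
\end{Lem}

\begin{proof}
The centre of $\g$ is orthogonal to $[\g,\g]$. By \eqref{eq:tree} and the formula for $H$, the universal cover of $Q\cong G^J$ is therefore the Riemannian product of a Euclidean space and the compact manifold $Q_{\mathrm{ss}}$. A geodesic in such a product minimizes for all time exactly when it is tangent to the Euclidean factor. So a lift of the isometry preserves both factors, and is a product map. In the equivariant case, the lift matches the vector fields generated by $[\g,\g]^{\partial\Gamma}$, which are those of the action on the compact factor.
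\end{proof}

\section{The geodesic flow}\label{sec:flow}

In this section $G$ is semisimple, with simple ideals $\g_1,\dots,\g_m$. Let $r_{e,i}:T^*Q\to\R$ be the norm of the $\g_i$-component of $x_e$. We prove that the functions $\ell_er_{e,i}^2$ depend only on the Riemannian manifold $Q$.

\begin{Thm}[Edge momenta]\label{thm:momenta}
Let $\phi:Q\to Q'$ be an isometry, with cotangent lift $\Phi:T^*Q\to T^*Q'$. There is a bijection $\sigma:E\times\{1,\dots,m\}\to E'\times\{1,\dots,m\}$ such that
\[
\ell'_{e'}\,(r'_{e',i'}\circ\Phi)^2=\ell_e\,r_{e,i}^2\qquad\text{whenever }(e',i')=\sigma(e,i).
\]
\end{Thm}

Fix a maximal torus $T$ with Lie algebra $\ft$ and a closed Weyl chamber $\ft_+$. We view roots and weights as elements of $\ft$. Let $\lambda(x)$ be the point of $\ft_+$ conjugate to $x\in\g$. The map $\lambda$ is continuous, it is analytic on the regular elements, and
\begin{equation}\label{eq:convex}
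\langle\lambda(x),\omega\rangle=\max_{g\in G}\langle\Ad_gx,\omega\rangle\qquad(\omega\in\ft_+).
\end{equation}
Define
\[
\Lambda:T^*Q\too\ft^E,\qquad\Lambda(a,x)\coloneqq(\lambda(x_e))_{e\in E}.
\]
We first study the set where $\Lambda$ is analytic. We then show that $\Lambda'\circ\Phi$ is a linear function of $\Lambda$, and finally that this linear map respects the simple roots.

\subsection{Generic covectors}

Let $\rho\in\ft_+$ be defined by $\langle\alpha,\rho\rangle=1$ for all simple roots $\alpha$. It is regular, and it lies in a principal subalgebra $\mathfrak s\cong\mathfrak{su}(2)$, whose centralizer in $\g$ is zero \cite{Kostant}. Let $\Sigma$ be the sphere of radius $|\rho|$ in $\mathfrak s$. Its points, among them $-\rho$, are all conjugate to $\rho$. For every $d\ge2$, the sides of a regular $d$-gon give $d$ points of $\Sigma$ with sum zero. If $d\ge3$, these points generate $\mathfrak s$, so their common centralizer in $\g$ is zero.

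Let $U\subset T^*Q$ be the open set on which every $x_e$ is regular. Let $U_0\subset U$ be the subset on which, moreover, the momenta at each interior vertex have zero common centralizer in $\g$.

\begin{Lem}\label{lem:generic}
The set $U_0$ is open and dense, and the image of $\Lambda$ has non-empty interior in $\ft^E$.
\end{Lem}

\begin{proof}
Assign points $y_h\in\Sigma$ to the ends so that they form a regular polygon at each interior vertex, and write $y_{e^\pm}=\pm\Ad_{g_{e^\pm}}\rho$. Then \eqref{eq:assemble} gives a point of $U_0$. The set $U_0$ is defined by the non-vanishing of finitely many analytic functions, namely the discriminants of the $x_e$ and the determinants of $\sum_{h\text{ at }v}\ad_{x_h}^2$. So it is open and dense.

Now consider the equations $\sum_{e^\pm\text{ at }v}\pm\Ad_{g_{e^\pm}}\mu_e=0$, for $v\in\Gamma\sint$, near the above solution with all $\mu_e=\rho$. The derivative of the equation at $v$ with respect to the $g_h$ at $v$ has image $\sum_h[\g,y_h]$. This is the orthogonal complement of the common centralizer, so it equals $\g$. By the implicit function theorem, the equations can be solved for every $\mu\in\ft^E$ near $(\rho)_{e\in E}$. By \eqref{eq:assemble}, all such $\mu$ are values of $\Lambda$.
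\end{proof}

\begin{Lem}\label{lem:codim}
The complement of $U$ is contained in a countable union of submanifolds of codimension at least $2$.
\end{Lem}

\begin{proof}
The singular elements of $G$, whose fixed space in $\g$ is larger than a Cartan subalgebra, form a real algebraic set of codimension at least $3$ \cite[Ch.~V]{BtD}. The holonomy around an embedded cycle of $\Gamma$ is a submersion $G^J\to G$, since the cycle passes exactly once through some edge of $J$. So we need only consider points $a\in G^J$ at which all these holonomies are regular.

Fix such a point $a$ and an edge $e$. We claim that the image of $x_e:T_a^*Q\to\g$ contains $\mathfrak c^\perp$ for some Cartan subalgebra $\mathfrak c$. A vector $\xi$ is orthogonal to this image exactly when the element of $\g^E$ equal to $\xi$ at $e$ and to $0$ elsewhere is tangent to the $K$-orbit. This means that there is $u\in\g^V$, vanishing on $\partial\Gamma$, with
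\[
u_{t(f)}=\Ad_{a_f}u_{s(f)}\quad(f\ne e),\qquad\xi=\Ad_{a_e}^{-1}u_{t(e)}-u_{s(e)}.
\]
Thus $u$ vanishes on each component of $\Gamma\setminus e$ that meets $\partial\Gamma$. If there is no other component, then $\xi=0$. Otherwise $e$ is a bridge, and exactly one of its two sides has no boundary vertex. All vertices on that side have degree at least $2$ in $\Gamma\setminus e$, so it contains an embedded cycle. The value of $u$ at a vertex of this cycle is fixed by a regular holonomy. Transporting it to $e$ along a fixed path, we find that $\xi$ lies in a Cartan subalgebra independent of $u$. This proves the claim.

The singular elements of $\g$ are a finite union of submanifolds $\mathcal S$, each the $G$-saturation of an open proper face of $\ft_+$. The normal space to $\mathcal S$ at $y$ is the non-zero semisimple algebra $\mathfrak l=[\g_y,\g_y]$, where $\g_y$ is the centralizer of $y$. The orthogonal projection $\mathfrak c^\perp\to\mathfrak l$ has rank $\dim\mathfrak l-\dim(\mathfrak l\cap\mathfrak c)$. This is at least $2$, because $\mathfrak l\cap\mathfrak c$ is abelian. Hence, at each point of $x_e^{-1}(\mathcal S)$ over $a$, two of the local defining functions of $\mathcal S$ pull back to functions with independent differentials. So $x_e^{-1}(\mathcal S)$ is contained, near that point, in a submanifold of codimension $2$.
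\end{proof}

\subsection{Frequencies}

On $U$, write $x_e=\Ad_{g_e}\lambda(x_e)$, where $g_e$ is unique up to right multiplication by $T$. The formula
\[
\tau\cdot(a,x)\coloneqq(a_eg_e\tau_eg_e^{-1},\,x_e)_{e\in E}\qquad(\tau\in T^E)
\]
leaves all momenta in $Y$ unchanged and commutes with $K$. So it defines an action of $T^E$ on $U$. By \eqref{eq:flow},
\[
\gamma_t(p)=\exp(t\,\Omega(p))\cdot p,\qquad\Omega(p)\coloneqq(\ell_e\lambda(x_e))_{e\in E}.
\]
The stabilizer of a point of $U_0$ is finite. Indeed, if $\tau\cdot(a,x)=b\cdot(a,x)$ in $Y$ with $b\in K$, then each $b_v$ centralizes the momenta at $v$. This leaves finitely many possibilities for $b$, and $b$ determines $\tau$.

Call $c\in\R$ a \defn{frequency} of $p\in T^*Q$ if there is a continuous function $u$ on the closure of the orbit of $p$ under the geodesic flow such that $u(\gamma_t(p))=e^{ict}$ for all $t$. Since $\Phi$ intertwines the flows, $p$ and $\Phi(p)$ have the same frequencies.

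\begin{Lem}\label{lem:freq}
For $p\in U_0$, the $\mathbb Q$-span of the frequencies of $p$ is the set of numbers $\langle w,\Omega(p)\rangle$, where $w$ runs over the rational weights of $T^E$.
\end{Lem}

\begin{proof}
Let $Z\subset T^E$ be the closure of $\exp(\R\,\Omega(p))$, so that the orbit closure is $Z\cdot p$. Given $u$ as above, the function $z\mapsto u(z\cdot p)$ is continuous on $Z$ and multiplicative on a dense subgroup. It is therefore a character of $Z$, and extends to a character of $T^E$. So $c=\langle w,\Omega(p)\rangle$ for a weight $w$. Conversely, every character of $T^E$ has a positive power that is trivial on the finite stabilizer of $p$, and this power descends to a function $u$.
\end{proof}

\begin{Prop}\label{prop:linear}
There is a linear isomorphism $L:\ft^E\to\ft^{E'}$ such that $\Lambda'\circ\Phi=L\circ\Lambda$ on all of $T^*Q$. It is an isometry for the quadratic forms $\sum_e\ell_e|\mu_e|^2$ and $\sum_{e'}\ell'_{e'}|\mu'_{e'}|^2$.
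\end{Prop}

\begin{proof}
An isometry of analytic Riemannian manifolds is linear in normal coordinates, so $\Phi$ is analytic. The open set $W\coloneqq U\cap\Phi^{-1}(U')$ is connected and dense by Lemma \ref{lem:codim}, and both $\Omega$ and $\Omega'\circ\Phi$ are analytic on it.

The open subset $W_0\coloneqq U_0\cap\Phi^{-1}(U_0')$ is non-empty by Lemma \ref{lem:generic}. For $p\in W_0$, apply Lemma \ref{lem:freq} to $p$ and to $\Phi(p)$. It shows that, in bases of weights, each coordinate of $\Omega'(\Phi(p))$ is a rational combination of the coordinates of $\Omega(p)$. Hence $W_0$ is covered by the countably many relatively closed sets
\[
\{p\in W_0:\Omega'(\Phi(p))=M\,\Omega(p)\},
\]
where $M$ is a rational matrix. By Baire's theorem, one of them has an interior point. The corresponding identity holds on $W$ by analyticity, and on $T^*Q$ by continuity. Absorbing the lengths into $M$ gives $L$.

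The same argument for $\Phi^{-1}$ gives a linear map in the other direction. It is inverse to $L$, because the images of $\Lambda$ and $\Lambda'$ have interior points. Finally, the two quadratic forms evaluate to $2H$ on $\Lambda$ and to $2H'$ on $\Lambda'$. Since $H'\circ\Phi=H$, they correspond under $L$ on an open set, and hence everywhere.
\end{proof}

\subsection{Crossing a wall}

For a simple root $\alpha$ and an edge $e$, let $\alpha_e\in\ft^E$ have component $\alpha$ at $e$ and $0$ elsewhere. These vectors form a basis of $\ft^E$.

\begin{Lem}\label{lem:corner}
For every $\alpha$ and $e$, there is a smooth curve $p(\theta)$ in $T^*Q$ with
\[
\Lambda(p(\theta))=\Lambda(p(0))+\frac{2|\sin\theta|}{|\alpha|^2}\,\alpha_e.
\]
\end{Lem}

\begin{proof}
Let $\eta\coloneqq\alpha/|\alpha|^2$ and $\rho_\alpha\coloneqq\rho-\eta$. Then $\rho_\alpha$ is orthogonal to $\alpha$, so it commutes with the copy $\mathfrak s_\alpha$ of $\mathfrak{su}(2)$ attached to $\alpha$. Choose $\zeta\in\mathfrak s_\alpha$ orthogonal to $\eta$ and of the same norm. The curves
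\[
y_\pm(\theta)\coloneqq\rho_\alpha+\sin\theta\,\eta\pm\cos\theta\,\zeta
\]
lie in the adjoint orbit $\mathcal O=-\mathcal O$ of $\rho$. Their sum is $z(\theta)=2\rho_\alpha+2\sin\theta\,\eta$. For $0\le c\le1$ the vector $\rho_\alpha+c\eta$ is dominant, since $\langle\beta,\eta\rangle\le0$ for every simple root $\beta\ne\alpha$. Reflecting in $\alpha$ if necessary, we obtain
\[
\lambda(z(\theta))=2\rho_\alpha+2|\sin\theta|\,\eta.
\]
It now suffices to find a smooth curve in $Y$ with $a_e=1$ and $x_e=z(\theta)$, along which $\lambda(x_f)$ is constant for $f\ne e$.

If $e$ is a loop, its two momenta cancel, and we take $a_f=1$ and $x_f=0$ for all $f\neq e$.

Otherwise we assign a smooth curve in $\mathcal O$ to every end not belonging to $e$. Let $v$ be an interior endpoint of $e$, of degree $d\ge3$, at which $e$ has momentum $\pm z(\theta)$. Write $y_+(\theta)=\Ad_{g(\theta)}\rho$ with $g$ smooth. Using a regular $(d-1)$-gon, write $\rho=\rho_1+\dots+\rho_{d-2}$ with all $\rho_l\in\Sigma$. To the other $d-1$ ends at $v$, assign
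\[
\mp y_-(\theta),\quad\mp\Ad_{g(\theta)}\rho_1,\quad\dots,\quad\mp\Ad_{g(\theta)}\rho_{d-2}.
\]
The momenta at $v$ then sum to zero. At all other interior vertices use a constant regular polygon in $\Sigma$, and at the remaining boundary ends use $\rho$. Smooth curves in $\mathcal O$ lift to $G$, so \eqref{eq:assemble}, with $\mu_f=\rho$ for $f\ne e$, gives the required curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:momenta}]
Let $p(\theta)$ be as in Lemma \ref{lem:corner}, and let $x'(\theta)\in\g^{E'}$ be the tuple of edge momenta of $\Phi(p(\theta))$, which is a smooth curve. For $\omega\in\ft_+^{E'}$, the function $\chi(x')\coloneqq\sum_{e'}\langle\lambda(x'_{e'}),\omega_{e'}\rangle$ is convex and Lipschitz by \eqref{eq:convex}. Using Proposition \ref{prop:linear}, we get
\begin{align*}
\frac{4|\sin\theta|}{|\alpha|^2}\langle L\alpha_e,\omega\rangle
&=\chi(x'(\theta))+\chi(x'(-\theta))-2\chi(x'(0))\\
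&\ge2\chi\Bigl(\frac{x'(\theta)+x'(-\theta)}2\Bigr)-2\chi(x'(0))=O(\theta^2).
\end{align*}
Letting $\theta\to0$ gives $\langle L\alpha_e,\omega\rangle\ge0$ for all dominant $\omega$. So $L\alpha_e$ is a non-negative combination of the simple roots of $\g^{E'}$. The same holds for $L^{-1}$. Thus $L$ maps the simplicial cone spanned by the $\alpha_e$ onto the corresponding cone in $\ft^{E'}$, and so sends simple roots to positive multiples of simple roots.

Since $L$ is an isometry, it preserves orthogonality of simple roots. It therefore maps the connected components of the Dynkin diagram of $\g^E$ to those of $\g^{E'}$. These components are indexed by the pairs $(e,i)$, and this defines $\sigma$. The map $L$ sends the copy of $\ft\cap\g_i$ at $e$ isometrically onto the copy of $\ft\cap\g_{i'}$ at $e'$. The squared norm of the component of $\Lambda$ in the first space is $\ell_er_{e,i}^2$, which gives the stated identity.
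\end{proof}

\section{The reconstruction of the graph}\label{sec:graph}

We now recover the graph from the range of the functions $r_{e,i}$. Let $m_{ve}\in\{0,1,2\}$ be the number of ends of $e$ at $v$. The \defn{star} of an interior vertex $v$ is the set of edges $e$ with $m_{ve}>0$.

\begin{Def}
The \defn{polygon cone} $\mathcal C(\Gamma)\subset\R^E$ is defined by the inequalities $r_e\ge0$ and
\begin{equation}\label{eq:polygon}
\sum_{f\ne e}m_{vf}r_f-r_e\ge0\qquad(v\in\Gamma\sint,\ m_{ve}=1).
\end{equation}
\end{Def}

All degrees in the interior are at least $3$, so $(1,\dots,1)$ satisfies these inequalities strictly. Hence the cone has non-empty interior, and each of its facets is defined by one of them.

\begin{Lem}\label{lem:image}
If $G$ is semisimple, the image of $(r_{e,i}):T^*Q\to(\R^E)^m$ is $\mathcal C(\Gamma)^m$.
\end{Lem}

\begin{proof}
The triangle inequality gives one inclusion. Conversely, take a point of $\mathcal C(\Gamma)^m$, and choose a copy of $\mathfrak{su}(2)$ in each $\g_i$. Non-negative numbers, none of which exceeds the sum of the others, are the side lengths of a closed polygon. For a loop this condition is automatic, and for the other edges at a vertex it is \eqref{eq:polygon}. So in each copy of $\mathfrak{su}(2)$ we can assign vectors of the prescribed norms to the ends, with sum zero at each interior vertex. Vectors of equal norm in $\mathfrak{su}(2)$ are conjugate. Adding over $i$ and applying \eqref{eq:assemble} gives the required point.
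\end{proof}

\begin{Lem}\label{lem:facet}
If $e$ is the first edge of a simple path from $v\in\Gamma\sint$ to $\partial\Gamma$, then the inequality \eqref{eq:polygon} for $(v,e)$ defines a facet of $\mathcal C(\Gamma)$.
\end{Lem}

\begin{proof}
The indicator function of the set of edges of the path violates this inequality and satisfies all the others. So the inequality cannot be omitted.
\end{proof}

\begin{Thm}[Reconstruction]\label{thm:graph}
Let $G$ be non-trivial and semisimple, and let $\sigma$ be as in Theorem \ref{thm:momenta}. Then $\sigma$ maps $E\times\{1\}$ onto $E'\times\{i\}$ for some $i$, and the resulting bijection $E\to E'$ is induced by an isometry $|\Gamma|\to|\Gamma'|$.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:momenta} and Lemma \ref{lem:image}, the linear map given by
\[
r'_{e',i'}=c_{e,i}\,r_{e,i},\qquad c_{e,i}\coloneqq\sqrt{\ell_e/\ell'_{e'}},\qquad(e',i')=\sigma(e,i),
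\]
sends $\mathcal C(\Gamma)^m$ onto $\mathcal C(\Gamma')^m$. It matches the linear forms that define facets, and preserves the signs of their coefficients. Call such a form \defn{essential} if it has a negative coefficient. An essential form is a positive multiple of one of the forms \eqref{eq:polygon} in one of the $m$ factors. By Lemma \ref{lem:facet}, the supports of the essential forms are exactly the sets $(\text{star of }v)\times\{i\}$.

If there are no essential forms, then both quivers consist of a single edge, and their lengths are trivially proportional. Suppose that there are some. Then every edge lies in a star, and any two stars are joined by a chain of intersecting stars. So the sets $E\times\{i\}$ are determined by the supports, and $\sigma$ induces a bijection $E\to E'$ that matches the stars.

Distinct interior vertices have distinct stars. Otherwise every edge at either vertex would join the two, and $\Gamma$ would have no boundary. So we also get a bijection $\Gamma\sint\to\Gamma'\sint$ compatible with incidence. An edge in two stars joins the corresponding vertices. An edge in exactly one star is a leg or a loop. A leg has a negative coefficient in some essential form, by Lemma \ref{lem:facet}, while a loop never does. We conclude that the bijections come from an isomorphism of undirected graphs.

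In an essential form supported on the star of $v$, the absolute values of the coefficients are proportional to the numbers $m_{vf}$. The same is true on $\Gamma'$, and the linear map divides the coefficient of $f$ by $c_{f,1}$. Hence $c_{f,1}$ is constant on each star, and therefore on $E$.

In all cases, the isomorphism of graphs multiplies every length by the same constant $\kappa$. So $Q'$ is isometric to $Q$ with its metric multiplied by $\kappa^{-1}$. Since $\vol Q=\vol Q'$, we have $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
The maps (S1) show that (i) implies the other conditions. Each of (iii)--(v) implies (ii), by Theorem \ref{thm:zero} and Proposition \ref{prop:energy}. Assume (ii). By Lemma \ref{lem:ss} we may replace $G$ by $G_{\mathrm{ss}}$, which is non-trivial because $G$ is not abelian. Theorem \ref{thm:graph} then gives (i).

For the equivariant statement, note that all these reductions preserve equivariance. So we may assume that $G$ is semisimple and that $\phi:Q\to Q'$ is equivariant. Its cotangent lift then preserves the moment map of $G^{\partial\Gamma}$. If $e_v$ and $e'_v$ are the legs at $v\in\partial\Gamma$, it follows that $r'_{e'_v,1}\circ\Phi=r_{e_v,1}$. The functions $r'_{e',i'}$ are linearly independent by Lemma \ref{lem:image}, so $\sigma(e_v,1)=(e'_v,1)$. The isometry of Theorem \ref{thm:graph} therefore fixes $\partial\Gamma$ pointwise, after a reversal if $\Gamma$ is a single edge.
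\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
The first assertion is part of the equivariant form of Theorem \ref{thm:torelli}. For the second, fix a quiver with first Betti number $g$ and $n$ legs whose interior vertices all have degree $3$. It has $3g-3+2n$ edges and $N=g+n-1$. For every choice of lengths, $\M_3\cong T^*G_\C^N$ as complex-symplectic manifolds. By Theorem \ref{thm:torelli}, the metric determines the lengths up to the finite automorphism group of the graph.
\end{proof}

\begin{Rem}\label{rem:torus}
Let $G$ be a torus, and let $\Gamma$ consist of a loop of length $\ell$ and one leg. By \eqref{eq:tangent} and the Kirchhoff law, every tangent vector is constant on the loop and zero on the leg. So $\M_k(\Gamma)$ is the flat manifold $G\times\g^k$, with the metric scaled by $\ell^{-1}$ on $G$ and by $\ell$ on $\g^k$. It does not depend on the length of the leg, and Theorem \ref{thm:torelli} fails.
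\end{Rem}

\section{The isometry group}\label{sec:isom}

In this last section $\g$ is simple, and we prove Theorem \ref{thm:isom}. We treat $Q$ first and then the normal directions. We use the classical fact that every isometry of $G$ has the form
\begin{equation}\label{eq:isomG}
a\longmapsto b\,\beta(a)^{\pm1}c^{-1},\qquad b,c\in G,\quad\beta\in\operatorname{Aut}(G);
\end{equation}
see, for example, \cite{DP}. We use the same letter for an automorphism of $G$ and its derivative.

\subsection{Isometries of the zero section}

\begin{Lem}\label{lem:indep}
Order the ends of the edges of $J$, and let $B_{hh'}\in\operatorname{End}(\g)$ for $h<h'$. If $\sum_{h<h'}\langle x_h,B_{hh'}x_{h'}\rangle$ vanishes on $T^*G^J$, then every $B_{hh'}$ is zero.
\end{Lem}

\begin{proof}
The adjoint representation is absolutely irreducible, so the operators $\Ad_a$ span $\operatorname{End}(\g)$. Their mean over $G$ is zero, so their affine span is also $\operatorname{End}(\g)$. The given sum is affine in each $\Ad_{a_j}$ separately. It therefore still vanishes when these operators are replaced by arbitrary endomorphisms. It follows that it vanishes when all the $x_h$ are treated as independent variables.
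\end{proof}

\begin{Prop}\label{prop:isomQ}
Every isometry $\phi:Q\to Q'$ is standard. The identity component of $\Isom Q$ is $G^{\partial\Gamma}/Z(G)$.
\end{Prop}

\begin{proof}
By Theorem \ref{thm:graph}, after composing with a map of type (S1) we may assume that $\Gamma'=\Gamma$ and that $\Phi$ preserves $|x_e|$ for every edge. For $j\in J$, the kernel of the quadratic form $|x_j|^2$ is the annihilator of the tangent space of the $j$-th factor of $Q=G^J$. So $d\phi$ preserves this tangent space and its bi-invariant metric. Hence $\phi=\prod_j\phi_j$, where each $\phi_j$ has the form \eqref{eq:isomG}.

The map $a\mapsto b\beta(a)c^{-1}$ acts on $x_{j^+}$ by $\Ad_b\beta$ and on $x_{j^-}$ by $\Ad_c\beta$. Inversion exchanges $x_{j^+}$ and $x_{j^-}$. Thus, for the ends $h$ of edges of $J$,
\[
x_h\circ\Phi=\beta_h\,x_{\varepsilon(h)}.
\]
Here $\beta_h\in\operatorname{Aut}(G)$, the automorphisms $\beta_{j^+}$ and $\beta_{j^-}$ differ by an inner one, and $\varepsilon$ exchanges the two ends of some of the edges.

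Let $v\in\Gamma\sint$. Since $|x_{f_v}|^2$ and all $|x_h|^2$ are preserved, \eqref{eq:tree} gives
\[
\sum_{\substack{h,h'\in S_v\\h<h'}}\langle x_{\varepsilon(h)},\beta_h^{-1}\beta_{h'}x_{\varepsilon(h')}\rangle
=\sum_{\substack{h,h'\in S_v\\h<h'}}\langle x_h,x_{h'}\rangle.
\]
Recall that $|S_v|\ge2$. By Lemma \ref{lem:indep}, we get $\varepsilon(S_v)=S_v$, and $\beta_h=\beta_{h'}$ for all $h,h'\in S_v$.

The set $\{v:h\in S_v\}$ is empty if $h$ lies at a boundary vertex. Otherwise it consists of the vertex of $h$ and its interior ancestors, and so determines that vertex. Hence, if $\varepsilon$ exchanges the ends of $j$, then either $j$ is a loop or $\Gamma$ is the single edge $j$. In both cases, reversing $j$ is an isometry of $|\Gamma|$ that inverts $a_j$. Composing with these reversals, we may assume that $\varepsilon$ is the identity.

The ends of edges of $J$ that lie on one tree of $F$ form either a set $S_v$ or a singleton. So $\beta_h$ depends only on the root $w(h)$ of the tree containing $h$. Since $\Gamma$ is connected, all $\beta_h$ have the same outer class. We can therefore write $\beta_h=\Ad_{b_{w(h)}}\beta$ with $b\in G^{\partial\Gamma}$ and $\beta\in\operatorname{Aut}(G)$. The standard isometry defined by $\beta$ and $b$ is
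\begin{equation}\label{eq:standard}
a_j\longmapsto b_{w(j^+)}\,\beta(a_j)\,b_{w(j^-)}^{-1}.
\end{equation}
After composing with its inverse, all $\beta_h$ are trivial. Each $\phi_j$ is then multiplication by a central element, and $\phi$ is of type (S4).

The groups $\Isom|\Gamma|$, $\operatorname{Out}(G)$ and $Z(G)^E$ are finite, and inner automorphisms act through $G^{\partial\Gamma}$. So the argument shows that $\Isom Q$ is a finite union of two-sided translates of the image of $G^{\partial\Gamma}$. This image is therefore the identity component. By \eqref{eq:standard} and the connectedness of $\Gamma$, the kernel of the action is the diagonal copy of $Z(G)$.
\end{proof}

\subsection{The normal directions}

\begin{Lem}\label{lem:irred}
The manifold $Q$ is not Ricci-flat, and every parallel endomorphism of $TQ$ is a scalar.
\end{Lem}

\begin{proof}
Identify $TQ$ with $T^*Q$ by the metric. The horizontal lift of a covector $x$ to $G^E$ is $(\ell_ex_e)_e$. Riemannian submersions do not decrease the curvature of horizontal planes \cite{ONeill}, so
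\begin{equation}\label{eq:oneill}
\langle R(x,y)y,x\rangle\ge\frac14\sum_e\ell_e^3\,\bigl|[x_e,y_e]\bigr|^2.
\end{equation}
The curvature is thus non-negative and not identically zero, which proves the first assertion.

Since $H^2(G^N;\R)=0$, there is no non-zero parallel $2$-form on $Q$. So a parallel endomorphism is symmetric. If it is not a scalar, there is a non-trivial parallel splitting $T^*Q=D_1\oplus D_2$. The mixed curvatures vanish, so \eqref{eq:oneill} gives $[x_e,y_e]=0$ for every edge $e$ whenever $x\in D_1$ and $y\in D_2$ lie over the same point.

Fix a point and $j\in J$. The images $V_1,V_2$ of $D_1,D_2$ under $x_j$ commute and span $\g$. The centralizer of $V_2$ contains $V_1$ and is normalized by both spaces, so it is an ideal. As $\g$ is simple, $V_1$ or $V_2$ is zero. By counting dimensions, we obtain a partition $J=J_1\sqcup J_2$ into non-empty sets with $D_l=\g^{J_l}$. By continuity, it does not depend on the point.

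For $v\in\Gamma\sint$, split the sum \eqref{eq:tree} into its $J_1$-part and its $J_2$-part. The two parts commute, and they depend on disjoint sets of variables. If a part has at least one term, its set of values is non-zero and $\Ad$-invariant, so it spans $\g$. One of the two parts must therefore be empty. It follows that no tree of $F$ meets edges of both $J_1$ and $J_2$, which contradicts the connectedness of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
The case $k=0$ is Proposition \ref{prop:isomQ}. Let $k\in\{1,3\}$. By Theorem \ref{thm:zero}, an isometry preserves the zero sections. After composing it with a standard isometry, we get an isometry $\psi$ of $\M_k$ that fixes $Q$ pointwise. Its derivative is parallel along $Q$. By \eqref{eq:normal} and Lemma \ref{lem:irred}, there is a matrix $P\in\mathrm O(k)$ with
\[
d\psi(\II_iX)=\sum_{l=1}^kP_{li}\,\II_lX\qquad(X\in TQ).
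\]
An isometry of a connected manifold is determined by its value and derivative at one point, so $P$ determines $\psi$. For $k=1$, the value $P=-1$ is realized by $A_1\mapsto-A_1$. For $k=3$, every $P\in\SO(3)$ is realized by a rotation.

It remains to exclude $\det P=-1$ when $k=3$. Composing with a rotation, we may suppose that $P=-1$. Consider the parallel endomorphism $\sum_i\II_i\circ\psi^*\II_i$ of $T\M_3$. Along $Q$ we have $\psi^*\II_i=d\psi\,\II_i\,d\psi$, and the quaternion relations show that the sum equals $3$ on $TQ$ and $-1$ on the normal bundle. So the curvature operators of $\M_3$ preserve $TQ$, and the planes spanned by a tangent vector and a normal vector have zero curvature. Since $Q$ is totally geodesic, its Ricci tensor is then the restriction of that of $\M_3$. The latter vanishes because $\M_3$ is hyperk\"ahler, and this contradicts Lemma \ref{lem:irred}.

Finally, a standard isometry preserves the $\II_i$, so by \eqref{eq:normal} it is determined by its restriction to $Q$. The standard self-isometries thus form a copy of $\Isom Q$. They commute with the maps $\psi$ found above, and this gives the two product decompositions.
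\end{proof}

\end{document}
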